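\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\bf\Large Prescribed nodal numbers for coupled Schr\"odinger equations: asymmetric systems and the sharp threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\footnotesize
\noindent{\bf Abstract.}
We study radial solutions with prescribed componentwise nodal numbers for repulsive cubic Schr\"odinger systems in dimension at most three. For two equations in a ball or an annulus, with arbitrary positive coefficients $\lambda_1,\lambda_2,\mu_1,\mu_2$, the solutions whose components both change sign exactly $P$ times form an unbounded set if and only if the coupling satisfies $\beta\le-\sqrt{\mu_1\mu_2}$. If the two nodal numbers differ, the set stays compact slightly beyond this threshold, and at the threshold it is finite for all but countably many radii. For $N$ equations, on bounded or unbounded domains, we extend the multiplicity theorem of Li and Wang: one block of components suffices, and a block with equal couplings may have any size and unequal self-interactions. The proofs use a discrete descending flow, degree theory and a Liouville theorem at the threshold.

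\medskip
\noindent{\bf Keywords:} Nodal solutions; Coupled Schr\"odinger equations; Repulsive coupling; A priori bounds.

\noindent{\bf MSC:} 35J47, 35J50, 35B45, 34B15.\par}

\section{Introduction}

\subsection{Main Results}
This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j\quad\text{in }\Omega,\\
u_j\in H^1_{0,r}(\Omega),\qquad j=1,\dots,N,
\end{cases}
\end{equation}
where the subscript $r$ indicates radial functions. We always assume $\lambda_j,\mu_j>0$ and $\beta_{ij}=\beta_{ji}\le0$ for $i\ne j$. We put $\beta_{jj}=\mu_j$ and $\cB=(\beta_{ij})$. The domain $\Omega\subset\R^n$ is a ball or an annulus with $n\le3$, or else $\R^n$ or the exterior of a ball with $n=2,3$.

Let $\nn(u)$ be the number of sign changes of $u$ in the radial variable. Write $\cS(P_1,\dots,P_N)$ for the set of solutions with $u_j\not\equiv0$ and $\nn(u_j)=P_j$ for all $j$. Boundedness refers to the $H^1$ norm or, equivalently, to the energy.

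Li and Wang \cite{LW1} showed that this set is infinite under a permutation symmetry. For two equations their theorem requires $\lambda_1=\lambda_2$, $\mu_1=\mu_2\le-\beta_{12}$ and $P_1=P_2$. We begin with this case. The first two equalities can be dropped, but the equality of the nodal numbers cannot.

\begin{theorem}\label{t:two}
Let $N=2$ and let $\Omega$ be a ball or an annulus. Put $\beta=\beta_{12}$ and $\beta_*=-\sqrt{\mu_1\mu_2}$.
\begin{itemize}
\item[(i)] For every $P\ge0$, the set $\cS(P,P)$ is unbounded if and only if $\beta\le\beta_*$. In that case, for every large integer $k$, it contains a solution with
\[
\nn\big(\sqrt{\mu_1-\beta}\,u_1-\sqrt{\mu_2-\beta}\,u_2\big)=k.
\]
\item[(ii)] If $P_1\ne P_2$, there is $\varepsilon>0$ such that $\cS(P_1,P_2)$ is compact for each $\beta\in(\beta_*-\varepsilon,0]$.
\item[(iii)] Suppose that $\beta>\beta_*$, or that $\beta=\beta_*$ and $P_1\ne P_2$. With all other data fixed, $\cS(P_1,P_2)$ is finite for all but countably many values of the outer radius of $\Omega$.
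\end{itemize}
\end{theorem}

For $N$ equations we need hypotheses on only one block of components.

\begin{theorem}\label{t:N}
Let $P_1,\dots,P_N\ge0$ be integers, and let $I\subset\{1,\dots,N\}$ be such that $\cB_I=(\beta_{ij})_{i,j\in I}$ is not positive definite. Suppose that $\lambda_i$ and $P_i$ are independent of $i\in I$, and that one of the following holds.
\begin{itemize}
\item[(a)] For each $k=1,\dots,N$, the number $\beta_{ik}$ is independent of $i\in I\setminus\{k\}$.
\item[(b)] $I$ is an orbit of a permutation $\sigma$ of prime order such that $\lambda_{\sigma j}=\lambda_j$, $P_{\sigma j}=P_j$ and $\beta_{\sigma i,\sigma j}=\beta_{ij}$ for all $i,j$.
\end{itemize}
Then $\cS(P_1,\dots,P_N)$ is unbounded.
\end{theorem}

On bounded domains the failure of positive definiteness is necessary.

\begin{proposition}\label{p:PD}
If $\Omega$ is bounded and $\cB$ is positive definite, then every set $\cS(P_1,\dots,P_N)$ is compact.
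\end{proposition}

\begin{remark}
The main theorem of \cite{LW1} divides all components into blocks of one prime size. Each block must be cyclically symmetric, have nonpositive row sums and carry a common nodal number. Case (b) applies to any one of these blocks, so Theorem \ref{t:N} contains that result. Case (a) needs no permutation symmetry. There the couplings inside $I$ have a common value $\beta$, the $\mu_i$ are arbitrary, and the condition on $\cB_I$ reads
\begin{equation}\label{thr}
\sum_{i\in I}\kappa_i\ge1,\qquad\text{where }\kappa_i=\frac{-\beta}{\mu_i-\beta}\in[0,1).
\end{equation}
\end{remark}

\begin{example}
Let $\lambda_j=\lambda$, $\mu_j=\mu$ and $\beta_{ij}=\beta$. If some $m\ge2$ of the numbers $P_j$ coincide and $\beta\le-\mu/(m-1)$, there are infinitely many solutions. For $m=N$ and bounded $\Omega$ this is the exact range of unboundedness. When $N=4$ it is $\beta\le-\mu/3$, whereas \cite{LW1} needs $\beta\le-\mu$.
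\end{example}

\begin{remark}
The natural converse of Proposition \ref{p:PD} would give infinitely many solutions for all nodal data whenever $\cB$ is not positive definite. Parts (ii) and (iii) of Theorem \ref{t:two} disprove it, even for the symmetric system. We do not decide whether $\cS(P_1,P_2)$ with $P_1\ne P_2$ becomes unbounded for very negative $\beta$. Nor do we treat $\lambda_1\ne\lambda_2$ on unbounded domains, or unstructured couplings for $N\ge3$.
\end{remark}

\subsection{Historical Remarks and the Idea of the Present Paper}
System \eqref{sys} describes standing waves in mixtures of Bose--Einstein condensates. Unbounded sequences of positive solutions of symmetric systems were found in \cite{WW,DWW,TW}. For two equations, \cite{DWW} also gives a priori bounds for positive solutions when $\beta>\beta_*$. Bartsch, Dancer and Wang \cite{BDW} obtained global branches of positive radial solutions for $\lambda_1=\lambda_2$ and arbitrary $\mu_1,\mu_2$. Bartsch \cite{B} passed to more equations by making several components proportional. Terracini and Verzini \cite{TV} realized any given pattern of pulses when the coupling is negative enough in terms of the pattern.

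One solution with prescribed nodal numbers was constructed by Liu and Wang \cite{LiuW} and again in \cite{LW1}. The closest later results concern the fully symmetric system on bounded domains. Li and Wang \cite{LW2} allow components outside the prime blocks when $\beta\le-\mu$, and they estimate the nodal numbers of differences. Li, Miyagaki and Wang \cite{LMW} find global nodal branches for two equations in the unit ball of $\R^3$. A priori bounds were proved by Li and Miyagaki \cite{LM} for weak repulsion, and by Quittner \cite{Q} when $\nn(u_1\pm u_2)$ is bounded as well; see also \cite{LMW}. To our knowledge, the existence part of Theorem \ref{t:two}(i) is new for $\lambda_1\neq\lambda_2$ even when $P=0$.

For Theorem \ref{t:N} we keep an idea of \cite{CMT,LW1}: along a suitable descending flow, nodal numbers do not increase and small bumps stay small. Our flow is a convex splitting scheme of the kind used in numerical analysis \cite{E}, so it cannot blow up. In case (a), after the reduction of \cite{B}, we replace the $\mathbb Z_p$ index of \cite{TW,LW1} by a Brouwer degree. It tracks the sign changes of the weighted difference of two components, a quantity used in \cite{WW,BDW}.

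For Theorem \ref{t:two}(i) we continue a bifurcation branch of the type found in \cite{BDW,LMW} into the region $\lambda_1\ne\lambda_2$. There the weighted difference no longer solves a homogeneous linear equation. The key point is that its zeros are still simple for large solutions. Part (ii) rests on a Liouville theorem at $\beta=\beta_*$ which assumes nothing about the zeros of this difference.

\subsection{The Structure of This Paper}
Section 2 introduces the flow, and Section 3 proves Theorem \ref{t:N}. Section 4 studies large solutions on bounded domains and proves Proposition \ref{p:PD}. Theorem \ref{t:two} is proved in Section 5.

\section{Dynamical properties of a discrete descending flow}

We write $U=(u_1,\dots,u_N)$, and $|\cdot|_q$ for the $L^q$ norm. The space $X=(H^1_{0,r}(\Omega))^N$, with $\|U\|^2=\sum_j\int|\nabla u_j|^2+\lambda_ju_j^2$, embeds compactly in $(L^4)^N$. The energy is
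\[
J(U)=\tfrac12\|U\|^2-\tfrac14\sum_{i,j}\beta_{ij}\int u_i^2u_j^2 .
\]

\subsection{Definition and Continuity}
Fix $b\le0$. Put $c_{ij}=-\beta_{ij}$ for $i\ne j$, and
\[
c_{jj}=-b+M(\mu_j-b),\qquad a_j=(1+M)(\mu_j-b),
\]
with $M>0$ so large that $(c_{ij})$ is positive definite. Then $J=\frac12\|\cdot\|^2+G-K$, where
\[
G(U)=\tfrac14\sum_{i,j}c_{ij}\int u_i^2u_j^2,\qquad K(U)=\tfrac14\sum_ja_j\int u_j^4 .
\]
Both functionals are convex; the Hessian of the integrand of $G$ is $\operatorname{diag}(\sum_ic_{ij}u_i^2)+2(c_{ij}u_iu_j)$. For $0<s\le1$ let $\tau=s^{-1}-1$, and let $T_sU$ be the unique minimizer of
\[
\Phi(V)=\tfrac\tau2|V-U|_2^2+\tfrac12\|V\|^2+G(V)-K'(U)V .
\]
Thus $V=T_sU$ solves
\begin{equation}\label{step}
-\Delta v_j+\Big(\lambda_j+\tau+\sum_ic_{ij}v_i^2\Big)v_j=(\tau+a_ju_j^2)u_j .
\end{equation}
Set $T_0=\mathrm{id}$, $T=T_1$ and $\eta^{m+s}=T^mT_s$ for integers $m\ge0$. The fixed points of $T$ are the solutions of \eqref{sys}.

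\begin{lemma}\label{l:flow}
We have $J(T_sU)+\frac12\|T_sU-U\|^2\le J(U)$. The maps $T:(L^4)^N\to X$ and $\eta:[0,\infty)\times X\to(L^4)^N$ are continuous.
\end{lemma}
\begin{proof}
Let $V=T_sU$. Strong convexity gives $\Phi(V)+\frac12\|V-U\|^2\le\Phi(U)$. Together with $K(V)\ge K(U)+K'(U)(V-U)$, this is the stated inequality. Strong monotonicity of $\Phi'$ gives the continuity of $T$, and that of $(s,U)\mapsto T_sU$ for $s>0$. If $s\to0$ and $U$ stays bounded, then $\Phi(V)\le\Phi(U)$ shows that $V$ is bounded in $X$ and $|V-U|_2\to0$. Hence $|V-U|_4\to0$.
\end{proof}

\subsection{Nodal Properties}
We measure the smallest of $P+1$ bumps by
\[
\omega_P(u)=\sup\min_{0\le q\le P}\big|(\epsilon(-1)^qu)^+\big|_{L^4(D_q)} .
\]
The supremum is over $\epsilon=\pm1$ and over disjoint radial shells $D_0,\dots,D_P$ listed outward. The function $\omega_P$ is Lipschitz on $L^4$. It is positive exactly when $u\not\equiv0$ and $\nn(u)\ge P$.

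\begin{lemma}\label{l:nodal}
Let $V=T_sU$.
\begin{itemize}
\item[(i)] $\nn(v_j)\le\nn(u_j)$, and $u_j\equiv0$ implies $v_j\equiv0$.
\item[(ii)] If $s=1$, then $\omega_P(v_j)\le C_0\,\omega_P(u_j)^3$, with $C_0$ independent of $U$.
\item[(iii)] Suppose $\lambda_1=\lambda_2$, $b=\beta_{12}$, and $\beta_{1k}=\beta_{2k}$ for $k\ge3$. Put $y_j=\sqrt{\mu_j-b}\,u_j$ and $\tilde y_j=\sqrt{\mu_j-b}\,v_j$. Then $\nn(\tilde y_1\pm\tilde y_2)\le\nn(y_1\pm y_2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Test \eqref{step} with the restriction of $v_j$ to one of its nodal shells. The left side is positive, so $u_j$ has the sign of $v_j$ somewhere in that shell. This proves (i).

For (ii), take $\epsilon$ and shells $D_q$ for which the minimum defining $\omega_P(v_j)$ is positive. Let $D_q'$ be the union of the nodal shells of $v_j$ of sign $\epsilon(-1)^q$ that meet $D_q$. The sets $D_q'$ again lie in disjoint shells listed outward. Testing with $v_j\chi_{D'_q}$ and using Sobolev's inequality gives
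\[
|v_j|_{L^4(D_q')}\le C_0\big|(\epsilon(-1)^qu_j)^+\big|^3_{L^4(D_q')},
\]
and (ii) follows.

In (iii), for $j=1,2$, equation \eqref{step} becomes
\[
(-\Delta+\lambda_1+\tau+Q)\tilde y_j+M\tilde y_j^3=\tau y_j+(1+M)y_j^3
\]
with the same function $Q\ge0$. Add or subtract these equations. Then $\tilde y_1\pm\tilde y_2$ solves an equation with a positive potential whose right side has the sign of $y_1\pm y_2$, and we argue as in (i).
\end{proof}

\subsection{From Orbits to Solutions}
\begin{proposition}\label{p:orbit}
Let $\mathcal F\subset X$ be compact, with $\nn(u_j)\le P_j$ on $\mathcal F$ for all $j$. Let $\varepsilon>0$ and $c\in\R$. Suppose that each set $T^m\mathcal F$ contains a point $V$ with
\begin{equation}\label{alive}
J(V)\ge c,\qquad \omega_{P_j}(v_j)\ge\varepsilon\quad(j=1,\dots,N).
\end{equation}
Then $\cS(P_1,\dots,P_N)$ contains a solution with $J\ge c$.
\end{proposition}
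\begin{proof}
We may assume $C_0\varepsilon^2<1$. By the two lemmas, if $TV$ satisfies \eqref{alive}, so does $V$. Compactness therefore gives $U\in\mathcal F$ all of whose iterates $U^l=T^lU$ satisfy \eqref{alive}.

The numbers $d_l=\|U^{l+1}-U^l\|$ are square summable. Hence $\|U^l\|=O(\sqrt l)$ and $\liminf ld_l^2=0$, so that $d_l(1+\|U^{l+1}\|)\to0$ along a subsequence. For $V=U^{l+1}$ we have $J'(V)=K'(U^l)-K'(V)$, and thus
\[
\|V\|^2=4J(V)-J'(V)V\le C+Cd_l(d_l+\|V\|)^2\|V\| .
\]
So the subsequence is bounded, and we may assume $U^l\to W$ in $L^4$ along it. Then $U^{l+1}\to TW$ in $X$ and $TW=W$. The conditions \eqref{alive} and $\omega_{P_j+1}=0$ pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{t:N}}

\subsection{Locating Sign Changes}
Let $f$ and $0\le\varrho\in L^1$ be radial, with $\varrho=0$ where $f=0$. Put $\ell(r)=|\varrho|_1^{-1}\int_{|x|<r}\varrho$. For $1\le i\le k$ let $\psi_i(\ell)=(1-|2k\ell-2i+1|)^+$, a symmetric tent on $[\frac{i-1}k,\frac ik]$. Define
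\[
\mathcal M^k(f,\varrho)=\Big(\int_\Omega\sgn(f)\,\psi_i(\ell(|x|))\,\varrho\,dx\Big)_{i=1}^k\in\R^k,
\]
with value $0$ if $\varrho=0$. This vector is continuous in $(\varrho,\varrho\sgn f)\in L^1\times L^1$.

Its entries are $|\varrho|_1\int_0^1h\psi_i\,d\ell$, where $h$ is $\sgn f$ written in the variable $\ell$. If they all vanish, $h$ must jump inside the support of every tent. Hence:
\begin{equation}\label{jumps}
\parbox{0.84\textwidth}{if $\varrho\ne0$, $\nn(f)\le k$ and $\mathcal M^k(f,\varrho)=0$, then $\nn(f)=k$ and $h$ jumps exactly at the points $\frac{2i-1}{2k}$, $1\le i\le k$.}
\end{equation}
At this configuration the Jacobian of $\mathcal M^k$ with respect to the jump positions is diagonal and invertible.

\subsection{Case (a)}
Replace $I$ by a minimal subset satisfying \eqref{thr}; hypothesis (a) persists. Say $1\in I$, and let $\kappa'=\sum_{i\in I\setminus\{1\}}\kappa_i\in(0,1)$. Substitute $u_i=(\kappa_i/\kappa')^{1/2}v$ for $i\in I\setminus\{1\}$. These equations reduce to a single one for $v$, with self-interaction $\mu'=|\beta|(1/\kappa'-1)>0$. The couplings and the energy are unchanged, and $-\beta/(\mu'-\beta)=\kappa'$.

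So we may assume $I=\{1,2\}$ and $\kappa_1+\kappa_2\ge1$. Take $b=\beta$ in Section 2, and put $P=P_1$ and
\begin{equation}\label{ywz}
y_j=\sqrt{\mu_j-\beta}\,u_j\quad(j=1,2),\qquad w=y_1-y_2,\qquad z=y_1+y_2 .
\end{equation}
Let $\varrho_2=w^2z^2$, and $\varrho_j=u_j^4$ for $j\ge3$. For $k>2P$ define a map, continuous on $(L^4)^N$, by
\[
\Psi(U)=\Big((|\varrho_j|_1-1)_{j\ge2},\ \mathcal M^k(w,\varrho_2),\ \mathcal M^P(z,\varrho_2),\ (\mathcal M^{P_j}(u_j,\varrho_j))_{j\ge3}\Big).
\]
Let $\mathcal Y_k$ be the set of zeros of $\Psi$ in $X$ with $\nn(w)\le k$, $\nn(z)\le P$ and $\nn(u_j)\le P_j$ for all $j$.

\begin{lemma}\label{l:target}
There is $\varepsilon_k>0$ such that $\omega_{P_j}(u_j)\ge\varepsilon_k$ on $\mathcal Y_k$ for all $j$. Moreover $\inf_{\mathcal Y_k}J\to\infty$ as $k\to\infty$.
\end{lemma}
\begin{proof}
For $j\ge3$ the first claim follows from \eqref{jumps}. Since $k>2P$, \eqref{jumps} also shows that on each of the $P+1$ sign intervals of $z$, both signs of $wz$ carry a $\varrho_2$-mass bounded below in terms of $k$ and $P$. Where $wz>0$, the function $y_1$ has the sign of $z$ and $\varrho_2\le y_1^4$. Where $wz<0$, the same holds for $y_2$. This gives the claim for $j=1,2$.

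Next, we have the identity
\[
|\beta|(\mu_1u_1^4+2\beta u_1^2u_2^2+\mu_2u_2^4)=\kappa_1\kappa_2w^2z^2+(1-\kappa_1-\kappa_2)(\kappa_1y_1^4+\kappa_2y_2^4).
\]
It yields a constant $C_1$, independent of $k$, such that
\begin{equation}\label{low}
J(U)\ge\tfrac12\|U\|^2-C_1\quad\text{whenever }\Psi(U)=0 .
\end{equation}
If the second claim failed, a sequence of points of $\mathcal Y_k$, with $k\to\infty$, would converge in $L^4$. By \eqref{jumps}, $|\int_{|x|<r}\varrho_2\sgn w|\le1/k$ for all $r$. The limit would satisfy both $\varrho_2\sgn w=0$ and $|\varrho_2|_1=1$, which is impossible.
\end{proof}

We now build the initial data. Let $\Delta_k=\{0\le s_1\le\dots\le s_k\le1\}$. For $s\in\Delta_k$ and $\xi\in[0,1]$, let $d_s(\xi)$ be the distance from $\xi$ to $\{0,s_1,\dots,s_k,1\}$, and let $h_s(\xi)=(-1)^{\#\{i:s_i<\xi\}}$. Choose disjoint closed shells $A_2,\dots,A_N\subset\Omega$, with radii parametrized affinely by $\xi$. For $(s,s',(s^j),\alpha)$ in
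\[
\cC=\Delta_k\times\Delta_P\times\prod_{j\ge3}\Delta_{P_j}\times[0,\alpha_*]^{N-1},
\]
define $U$ by
\begin{gather*}
w=\alpha_2\min(d_s,d_{s'})h_s,\qquad z=\alpha_2\min(d_s,d_{s'})h_{s'}\quad\text{on }A_2,\\
u_j=\alpha_jd_{s^j}h_{s^j}\quad\text{on }A_j\quad(j\ge3),
\end{gather*}
all functions being zero elsewhere. The map $U:\cC\to X$ is continuous. Since $|w|=|z|$, we have $u_iu_j=0$ for $i\ne j$, and $\nn(u_j)\le P_j$ for all $j$. Thus, for large $\alpha_*$, we have $J(U)<-C_1$ whenever some $\alpha_j=\alpha_*$.

For every $t\ge0$, the map $\Psi\circ\eta^t\circ U$ has no zero on $\partial\cC$. Indeed, on a face $\alpha_j=0$ the corresponding components stay zero. On a face $\alpha_j=\alpha_*$ we use \eqref{low}. On a face of one of the simplices, one of the nodal numbers is too small for \eqref{jumps}, and it remains so by Lemma \ref{l:nodal}.

At $t=0$ the entries of this map have the forms
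\[
\alpha_j^4m_j-1\qquad\text{and}\qquad\alpha_j^4m_j\int_0^1h_{\ell_j(s)}\psi_i ,
\]
where $s$ stands for the relevant list of jumps. Here the number $m_j>0$ and the increasing homeomorphism $\ell_j$ of $[0,1]$ depend continuously on the jumps. Deform $m_j$ linearly to $1$ and $\ell_j$ linearly to the identity. For large $\alpha_*$ no zero appears on $\partial\cC$. The final map has exactly one zero, which is nondegenerate.

The Brouwer degree is therefore $\pm1$ for all $t$, and $T^mU(\cC)$ meets $\mathcal Y_k$ for every $m$. Proposition \ref{p:orbit} and Lemma \ref{l:target} give solutions of arbitrarily large energy. \qed

\subsection{Case (b)}
Let $p$ be the order of $\sigma$, and take $b=0$. Then $\eta^t$ commutes with the action $(\sigma U)_{\sigma j}=u_j$. The row sums of $\cB_I$ are equal. They are nonpositive, since otherwise $\cB_I$ would be strictly diagonally dominant.

Fix $\rho>1$. Let $\rho_j=\rho$ for $j\in I$ and $\rho_j=1$ otherwise. Put $L=\sum_j(P_j+1)$ and $\mathbb V=\{x\in\R^I:\sum x_i=0\}$, and let $(e_l)$ be an orthonormal basis of the radial $L^2$ functions. Define the equivariant maps
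\begin{align*}
\Psi(U)&=\big(|u_j|_4^4-\rho_j,\ \mathcal M^{P_j}(u_j,u_j^4)\big)_{j}\in\R^L,\\
\Gamma(U)&=\Big(\int\Big(u_i^2-\frac1p\sum_{j\in I}u_j^2\Big)e_l\Big)_{i\in I,\,l\le d}\in\mathbb V^d .
\end{align*}
On $\{\Psi=0\}$ the functional $J$ is bounded below and coercive. Consider common zeros of $\Psi$ and $\Gamma$ with bounded energy and $d\to\infty$. In a weak limit, $u_i^2$ is independent of $i\in I$. Since the row sums are nonpositive, this limit has energy at least $c\sqrt\rho-C$. Hence $\inf\{J:\Psi=0,\ \Gamma=0\}$ is as large as we wish if we choose first $\rho$ and then $d$ large. By \eqref{jumps} and Proposition \ref{p:orbit}, it suffices to find a compact family, with $\nn(u_j)\le P_j$, whose image under every $T^m$ contains a common zero.

The group $\mathbb Z_p$ acts freely on the unit sphere $\Sigma$ of $\mathbb V^{d+1}$. Choose finitely many continuous $\chi_a\ge0$ on $\Sigma$ with positive sum, each having support disjoint from its $p-1$ translates. Choose nonzero smooth radial bumps $g_{a,j,q}\ge0$, $0\le q\le P_j$, with pairwise disjoint compact supports which move outward as $q$ increases. For $\xi\in\Sigma$, let $\phi_{j,q}(\xi)$ be the $L^4$-normalization of
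\[
\sum_a\sum_{l=0}^{p-1}\chi_a(\sigma^l\xi)\,g_{a,\sigma^lj,q}.
\]
For each $a$ at most one $l$ contributes, so the $\phi_{j,q}(\xi)$ have disjoint supports. Also $\phi_{\sigma j,q}(\sigma\xi)=\phi_{j,q}(\xi)$. Define the equivariant family $U(\xi,\alpha)$, $\alpha\in\cC=[0,\alpha_*]^L$, by
\[
u_j=\sum_q(-1)^q\alpha_{j,q}^{1/4}\phi_{j,q}(\xi).
\]
As in case (a), for large $\alpha_*$ we have $\Psi(\eta^tU(\xi,\alpha))\ne0$ whenever $\alpha\in\partial\cC$. The map $\Psi_0(\alpha)=\Psi(U(\xi,\alpha))$ does not depend on $\xi$. By \eqref{jumps} it has exactly one zero, which is nondegenerate and fixed by $\sigma$.

Let $D$ be the closed unit ball of $\mathbb V^{d+1}$. Define a continuous equivariant map $f:D\times\cC\to\mathbb V^{d}\times\R^L\subset\mathbb V^{d+1}\times\R^L$ by
\[
f(s\xi,\alpha)=(s\Gamma(V),\Psi(V)),\qquad V=\eta^{sm}U(\xi,\alpha),\quad0\le s\le1 .
\]
Suppose $f$ has no zero with $s=1$. Then its degree is defined. It is $0$, because $f$ takes values in a proper subspace. But the degree of a $\mathbb Z_p$-equivariant map is congruent modulo $p$ to the degree of its restriction to the fixed subspace (see \cite{IV}). That restriction is a restriction of $\Psi_0$, with a single nondegenerate zero, so its degree is $\pm1$. This contradiction completes the proof. \qed

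\section{Large solutions on bounded domains}

From now on $\Omega$ is bounded and $r\in[r_0,R]$, with $r_0=0$ for a ball. For solutions, bounds in $X$ and in $L^\infty$ are equivalent, and they give precompactness in every $C^l[r_0,R]$. Lemma \ref{l:nodal}(ii) gives $\omega_{P_j}(u_j)\ge C_0^{-1/2}$ on $\cS(P_1,\dots,P_N)$. Thus this set is compact as soon as it is bounded.

\subsection{Blow-up and the Proof of Proposition \ref{p:PD}}
Write $\Delta_\nu=\partial_r^2+\frac{\nu-1}r\partial_r$ for $\nu=1,2,3$. The following facts are classical.

\begin{lemma}\label{l:ric}
Let $f>0$ and $-\Delta_\nu f=qf$ on $[r_*,\infty)$, with $q\ge0$. Then $r^{(\nu-1)/2}f$ is nondecreasing, and $|f'/f|+\int_r^\infty q\le C/r$ for large $r$. Moreover, $q\ge cf^2$ with $c>0$ is impossible.
\end{lemma}
\begin{proof}
Let $g=r^{(\nu-1)/2}f$. Then $\xi=g'/g$ satisfies $\xi'+\xi^2\le-q$. Since $\xi$ is global, $0\le\xi\le1/(r-r_*)$ and $\int_r^\infty q\le\xi(r)$. If $q\ge cf^2$, then $g'\ge c'g^3/r$ for large $r$, and $g$ blows up.
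\end{proof}

We use the rescaling method of \cite{GS}. Suppose that $A=\max|U|\to\infty$ along a sequence of solutions, the maximum being attained at radius $\rho$. Divide $U$ by $A$ and dilate the variable by $A$, about the origin if $A\rho$ is bounded and about $\rho$ otherwise. A subsequence converges locally to a solution $Y$ of the system with $\lambda_j=0$ and with $\Delta_\nu$ in place of $\Delta$, where $\nu=n$ or $\nu=1$ respectively. The function $|Y|$ attains its maximum $1$ away from any Dirichlet endpoint. After a reflection, the domain of $Y$ contains a ray $[r_*,\infty)$. Any linear combination of components with bounded nodal number has a limit of constant sign for large $r$.

\begin{proof}[Proof of Proposition \ref{p:PD}]
Suppose the set is unbounded, and take $Y$ as above. Since $\cB$ is positive definite with nonpositive off-diagonal entries, $\cB^{-1}$ has nonnegative entries. So $c=\cB^{-1}(1,\dots,1)^T$ has positive entries. Following \cite{TTVW}, we add the equations with weights. For large $r$ put $x_j=|Y_j|/\sqrt{c_j}$. Then
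\[
-\Delta_\nu\sum_jc_jx_j=\sum_jc_jx_j^3-\frac12\sum_{i\ne j}c_ic_j\beta_{ij}(x_i-x_j)(x_i^2-x_j^2)\ge\sum_jc_jx_j^3 .
\]
The strong maximum principle and Lemma \ref{l:ric} force $Y=0$ for large $r$, hence everywhere. This is a contradiction.
\end{proof}

\subsection{Energy Estimates for Two Equations}
Let $N=2$ and $\beta<0$, and use the variables \eqref{ywz}. Put $\kappa=\kappa_1+\kappa_2<2$, $\theta_j=\kappa_j/\kappa$ and $\theta=\theta_1\theta_2$. Then $\kappa\ge1$ exactly when $\beta\le\beta_*$. We equip $\R^2$ with the scalar product having $|y|^2=\theta_1y_1^2+\theta_2y_2^2$. The system becomes
\begin{equation}\label{ysys}
-\Delta y_j+\lambda_jy_j=y_j^3-\kappa|y|^2y_j,\qquad j=1,2 .
\end{equation}
With $Z=\theta_1y_1+\theta_2y_2$ we have $|y|^2=Z^2+\theta w^2$ and $z=2Z+(\theta_2-\theta_1)w$. Define
\begin{gather*}
F=\theta w^2z^2+(1-\kappa)|y|^4,\qquad\Lambda=\theta_1\lambda_1y_1^2+\theta_2\lambda_2y_2^2,\\
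E=\tfrac12|y'|^2+\tfrac14F-\tfrac12\Lambda,\qquad\Pi=r^nE+\tfrac n4r^{n-1}y\cdot y' .
\end{gather*}
Along solutions,
\begin{equation}\label{poh}
E'=-\frac{n-1}r|y'|^2,\qquad\Pi'=r^{n-1}\Big(\frac{4-n}4|y'|^2-\frac n4\Lambda\Big).
\end{equation}
In particular $E\ge E(R)\ge0$. In a ball, \eqref{poh} and Poincar\'e's inequality give, for small $\rho$,
\begin{equation}\label{loc}
c\int_0^\rho|y'|^2r^{n-1}dr\le\Pi(\rho)+C\rho^n|y(\rho)|^2 .
\end{equation}
In the variables $(Z,w)$, with $\bar\lambda=\theta_1\lambda_1+\theta_2\lambda_2$,
\begin{gather}
E=\tfrac12Z'^2+\theta\big(\tfrac12w'^2+\mathcal G\big)-\tfrac{\kappa-1}4Z^4-\tfrac{\bar\lambda}2Z^2,\qquad-\Delta w=\partial_w\mathcal G,\label{EZ}\\
\mathcal G=\tfrac{3-\kappa}2Z^2w^2+Zp_1(w)+p_0(w).\notag
\end{gather}
Here $p_0,p_1$ are polynomials vanishing at $0$, of degrees at most $4$ and $3$.

In the next two lemmas, $\theta_1$, $\theta_2$ and $\kappa\ge1$ are fixed, while $\lambda_1,\lambda_2$ range over a compact subset of $(0,\infty)$.

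\begin{lemma}\label{l:energy}
There is $c>0$ such that $E(R)\ge c\|y\|^2$ for all solutions of sufficiently large norm.
\end{lemma}
\begin{proof}
Otherwise there is a sequence with $\|y\|\to\infty$ and $|y'(R)|=o(\|y\|)$. Let $\hat y$ be an $L^4$ limit of $y/\|y\|$. Integrating $\Pi'$ and using $\Pi(r_0)\ge0$, we see that $\hat y\ne0$.

If $\kappa>1$, divide \eqref{ysys} by $\|y\|^3$ to get $\hat y_j(\hat y_j^2-\kappa|\hat y|^2)=0$ almost everywhere. Since $\kappa\ne1$ and $\kappa\theta_j\ne1$, this gives $\hat y=0$. If $\kappa=1$, then $F\ge0$, and $e=\frac12|y'|^2+\frac14F+\frac12|y|^2$ satisfies $|e'|\le C_\rho e$ for $r\ge\rho>0$. Gronwall's inequality, started at $R$, again gives $\hat y=0$.
\end{proof}

\subsection{Simplicity of the Zeros}
\begin{lemma}\label{l:simple}
There is $M_0$ such that, for every solution with $\|y\|\ge M_0$, neither $(w,w')$ nor $(z,z')$ vanishes anywhere on $[r_0,R]$.
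\end{lemma}
\begin{proof}
Changing the sign of $y_2$ exchanges $w$ and $z$, so we treat only $w$. Suppose that $w(r_1)=w'(r_1)=0$ along a sequence with $\|y\|\to\infty$. By Lemma \ref{l:energy}, $\min E\to\infty$. By \eqref{EZ}, $Z'(r_1)^2>\bar\lambda Z(r_1)^2$, and in particular $r_1>0$. Replacing $y$ by $-y$ if necessary, we may assume that $Z(r_1)\ge0$ and, if $r_1$ is an endpoint, that $Z$ increases into the domain.

We move from $r_1$ in the direction in which $Z$ increases, and denote the derivative in that direction by a dot. Let $\mathcal I$ be the interval from $r_1$ to the end of $[r_0,R]$ in that direction, with one exception. If we move inward in a ball with $n\ge2$, we take $\mathcal I=[\delta r_1,r_1]$, where $\delta\in(0,1)$ is fixed. On $\mathcal I$,
\[
\ddot w=g\dot w-\partial_w\mathcal G,\qquad g=\mp\frac{n-1}r,\qquad\int_{\mathcal I}g^+\le C_\delta .
\]
We claim that
\begin{equation}\label{esc}
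\dot Z>0\quad\text{and}\quad Z'^2\ge(2-o(1))E\quad\text{on }\mathcal I .
\end{equation}
Fix a large $L$. As long as $Z\le L$ and $|w|+|w'|\le1$, we have $|E-\frac12Z'^2|\le C_L$. So \eqref{esc} holds during this stage, and the stage has length $o(1)$. The equation for $w$ then gives $|w|+|w'|=o(1)$ throughout the stage. Hence we either exhaust $\mathcal I$ or reach a point with $Z\ge L$ and $|w|+|w'|=o(1)$.

From that point on we use a function of Sonin--P\'olya type,
\[
S=\frac{\frac12w'^2+\mathcal G}{Z^2}+\frac{C_2}Z .
\]
Choose $C_2$, independent of $L$, so that for $|w|\le1$ and $Z\ge1$,
\[
S\ge\tfrac12\big(w^2+w'^2/Z^2\big),\qquad\partial_Z(\mathcal G/Z^2)\le C_2/Z^2 .
\]
As long as $|w|\le1$ and $\dot Z\ge0$,
\[
\dot S=g\frac{w'^2}{Z^2}-\frac{w'^2\dot Z}{Z^3}+\dot Z\Big(\partial_Z\frac{\mathcal G}{Z^2}-\frac{C_2}{Z^2}\Big)\le2g^+S .
\]
Thus $S\le e^{2C_\delta}(C_2/L+o(1))$. For large $L$ this gives $|w|<1$ and $\theta S\le\bar\lambda/2$. Then \eqref{EZ} yields $Z'^2\ge2E>0$. So both conditions persist to the end of $\mathcal I$, and \eqref{esc} is proved.

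If $\mathcal I$ reaches a Dirichlet endpoint, \eqref{esc} contradicts $Z=0$ there. If $n=1$ and $\mathcal I$ reaches the center, it contradicts $Z'(0)=0$. In the remaining case, \eqref{poh} and \eqref{esc} give $E(r)\ge(1-o(1))E(r_1)(r_1/r)^{2(n-1)}$ on $\mathcal I$. Since $n\ge2$, we eventually have
\[
\int_0^{r_1}|y'|^2r^{n-1}dr\ge r_1^nE(r_1)\log(1/\delta).
\]
On the other hand, this integral is at most $Cr_1^nE(r_1)$, with $C$ independent of $\delta$. For small $r_1$ this follows from \eqref{loc}, because $y\cdot y'\le-\sqrt{\bar\lambda}\,|y|^2$ at $r_1$. For the other $r_1$ it follows from Lemma \ref{l:energy}. Taking $\delta$ small gives a contradiction.
\end{proof}

\subsection{A Liouville Theorem at the Threshold}
\begin{lemma}\label{l:liou}
Let $y$ solve $-\Delta_\nu y_j=y_j^3-|y|^2y_j$, $j=1,2$, on $[r_*,\infty)$, and suppose that $y_1,y_2$ change sign finitely often. If $\nu=3$, assume also $\Pi(r_*)\ge0$, where $\Pi$ is formed with $n=3$, $\kappa=1$ and $\Lambda=0$. Then $y_1\equiv y_2$ or $y_1\equiv-y_2$.
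\end{lemma}
\begin{proof}
We may assume $y_1,y_2\ge0$ for large $r$, and we work only with such $r$. Suppose $w\not\equiv0$. Then $Z>0$, $z$ is comparable to $Z$, $|w|\le CZ$, and
\[
-\Delta_\nu Z=\theta w^2z,\qquad-\Delta_\nu w=Vw,\qquad V=z(\theta_2y_1+\theta_1y_2).
\]
Let $H=\frac12w'^2+\frac14w^2z^2>0$. Lemma \ref{l:ric} gives $|Z'|\le CZ/r$, $rZ\ge c$ and $\int_r^\infty w^2\le C/r$. Testing the equation for $w$ with $w$ times the square of a cutoff, we obtain
\begin{equation}\label{cac}
\int_\rho^{2\rho}H\le CZ(\rho)^2\int_{\rho/2}^{4\rho}w^2\le CZ(\rho)^2/\rho .
\end{equation}

We first show $Z\ge cr^{-1/2}$. For $\nu\le2$ this is contained in Lemma \ref{l:ric}. For $\nu=3$, \eqref{poh} gives $\Pi\ge c>0$ for large $r$, while $\Pi\le Cr^3(Z'^2+H)+CrZ^2$. Averaging over $[\rho,2\rho]$ and using \eqref{cac} gives $\rho Z(\rho)^2\ge c$.

Now we construct an adiabatic invariant for the oscillation of $w$. Put
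\[
\mathcal A_0=\frac{r^{\nu-1}H}Z,\qquad\gamma=\frac1{2Z}\Big(\frac{\nu-1}r+\frac{Z'}Z\Big),\qquad\mathcal A=\mathcal A_0+\gamma r^{\nu-1}ww' .
\]
We have $H'=-\frac{\nu-1}rw'^2+w^2zZ'$. Both $w^2zZ$ and $Vw^2$ equal $\frac12w^2z^2(1+O(|w|/Z))$. Therefore
\[
\mathcal A_0'=\gamma r^{\nu-1}(Vw^2-w'^2)+O\Big(\frac{|w|}{rZ}\Big)\mathcal A_0 .
\]
Furthermore,
\begin{gather*}
(r^{\nu-1}ww')'=r^{\nu-1}(w'^2-Vw^2),\qquad r^{\nu-1}|ww'|\le C\mathcal A_0,\\
|\gamma|\le\frac C{rZ}\to0,\qquad|\gamma'|\le C\frac{r^{-2}+w^2}Z .
\end{gather*}
It follows that $\mathcal A/\mathcal A_0\to1$ and $|\mathcal A'|\le CZ^{-1}(r^{-2}+w^2)\mathcal A$. The integral of $Z^{-1}(r^{-2}+w^2)$ over $[\rho,2\rho]$ is $O(\rho^{-1/2})$, so this function is integrable at infinity. Hence $\mathcal A_0\ge c>0$.

By \eqref{cac}, $\int_{\rho/2}^{4\rho}r^{\nu-1}w^2z\ge c\rho$. The equation for $Z$ now gives $r^{\nu-1}Z'\le-cr$ for large $r$. Since $\nu\le3$, we get $Z\to-\infty$, a contradiction.
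\end{proof}

\section{Proof of Theorem \ref{t:two}}

Proposition \ref{p:PD} gives compactness for $\beta>\beta_*$. In the next two subsections $\beta\le\beta_*$, that is, $\kappa\ge1$.

\subsection{Equal Nodal Numbers}
Keep $\theta_1,\theta_2$ and $\lambda_1$ fixed. For $t\in[0,2]$ consider \eqref{ysys} with $\kappa$ and $\lambda_2$ replaced by
\[
\kappa(t)=\kappa\min(t,1),\qquad\lambda_2(t)=\lambda_1+(t-1)^+(\lambda_2-\lambda_1).
\]
Then
\begin{equation}\label{weq}
-\Delta w+\lambda_1w=Vw+(\lambda_2(t)-\lambda_1)y_2,\qquad V=y_1^2+y_1y_2+y_2^2-\kappa(t)|y|^2,
\end{equation}
and $z$ solves the same equation with $y_2$ replaced by $-y_2$.

By the initial datum of a function we mean its value at $0$ for a ball, and its derivative at $r_0$ for an annulus. The complementary datum is zero. Let $y$ have datum $(\xi+\epsilon,\xi-\epsilon)$, where $\xi>\epsilon\ge0$. If $\epsilon>0$, put $\phi=w/(2\epsilon)$. If $\epsilon=0$ and $t<1$, let $\phi$ solve $-\Delta\phi+\lambda_1\phi=V\phi$ with datum $1$. We exclude the case $\epsilon=0$, $t\ge1$. The map
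\[
f(\xi,\epsilon,t)=(z(R),\phi(R))
\]
is continuous on the relatively open set of parameters for which $y$ exists up to $R$. For large $k$, let $\cZ$ be the set of its zeros with
\[
\nn(y_1)=\nn(y_2)=\nn(z)=P,\qquad\nn(\phi)=k .
\]
We shall show that $\cZ$ meets $\{t=2\}$.

\smallskip
\emph{Step 1: for $t\ge1$, $\nn(w)$ is bounded on bounded sets of solutions.} The nonzero solutions in a closed bounded set form a compact set in every $C^l$. None has $w\equiv0$, since then $-\Delta y_1+\lambda_1y_1=(1-\kappa)y_1^3$ would force $y=0$. As $w$ is real analytic on $[r_0,R]$, its zeros have finite order, and Rolle's theorem gives the bound. Consequently, for large $k$, we have $\|y\|>M_0$ on $\cZ\cap\{t\ge1\}$. Also, the solutions we obtain will be unbounded as $k\to\infty$.

\smallskip
\emph{Step 2: the solutions in $\cZ$ are bounded.} Otherwise, rescale by $A=\max|y|\to\infty$, and let $\bar\kappa$ be the limit of $\kappa(t)$. For large $r$, none of $Y_1$, $Y_2$, $Y_1\pm Y_2$ changes sign. Suppose $Y_1Y_2\ge0$ there; the other case is identical, with $z$ in place of $w$ and $\phi$. Since $\bar\kappa\theta_j<1$, the limit potential satisfies $V\ge c(Y_1-Y_2)^2$. Lemma \ref{l:ric} gives $Y_1\equiv Y_2$, and so $-\Delta_\nu Y_1=(1-\bar\kappa)Y_1^3$.

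Lemma \ref{l:ric} excludes $\bar\kappa<1$. The maximum principle excludes $\bar\kappa>1$, and for $\bar\kappa=1$ it gives $Y_1=Y_2\equiv\pm1$. Thus $V/A^2\to2$ on arbitrarily long intervals of the rescaled variable. If $t\le1$ along a subsequence, Sturm comparison gives $\nn(\phi)\to\infty$, a contradiction.

If $t>1$, then $\kappa=1$. At the maximum point of $|y|$ we have $ZZ'=-\theta ww'$ and $w=o(Z)$. Hence $E\ge0$ and \eqref{EZ} imply $|w|+|w'|/A\ge c>0$ there. In the rescaled variable, \eqref{weq} reads
\[
-\Delta w=(2+o(1))w+O(1/A).
\]
Dividing $w$ by the size of its Cauchy data at that point, we obtain in the limit a nonzero solution of $-\Delta_\nu\varphi=2\varphi$. It changes sign infinitely often, again a contradiction.

\smallskip
\emph{Step 3: $\cZ$ is compact and is open in $f^{-1}(0)$.} Consider a limit of points of $\cZ$. Testing \eqref{ysys} with $y_j$ bounds each component away from zero in norm, so $\xi>\epsilon$ in the limit. If $t=1$, then $w\not\equiv0$ by Step 1, so $\epsilon>0$. If $t>1$, then $\epsilon>0$ by Lemma \ref{l:simple}. Thus the limit lies in the domain of $f$.

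The functions $y_1,y_2$ solve homogeneous linear equations, so their zeros are simple. The same is true of $z$ and $\phi$, by \eqref{weq} if $t\le1$ and by Lemma \ref{l:simple} if $t>1$. Hence all four nodal numbers are constant on $f^{-1}(0)$ near the limit point. This proves both assertions.

\smallskip
\emph{Step 4: the degree.} Let $g$ solve $-\Delta g+\lambda_1g=g^3$ with datum $\alpha>0$. Let $\Theta_1(\alpha)$ be its Pr\"ufer angle at $R$, so that $\Theta_1=(P+1)\pi$ means $g(R)=0$ and $\nn(g)=P$. For small $\alpha$ we have $\Theta_1<\pi$. By rescaling and Lemma \ref{l:ric}, $\Theta_1\to\infty$ as $\alpha\to\infty$. Fix $\alpha_-<\alpha_+$ such that $\Theta_1<(P+1)\pi$ for $\alpha\le\alpha_-$ and $\Theta_1>(P+1)\pi$ for $\alpha\ge\alpha_+$.

On $\cZ\cap\{t=0\}$ the equations decouple, and both data lie in $[\alpha_-,\alpha_+]$. So $V$ is bounded independently of $k$, and this part of $\cZ$ is empty for large $k$.

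On $\cZ\cap\{\epsilon=0\}$ we have $y_1=y_2$ and necessarily $\kappa(t)<1$. There $g=\sqrt{1-\kappa(t)}\,y_1$, and
\[
-\Delta\phi+\lambda_1\phi=\gamma g^2\phi,\qquad\alpha=\sqrt{1-\kappa(t)}\,\xi,\qquad\gamma=\frac{3-\kappa(t)}{1-\kappa(t)} .
\]
Use $(\alpha,\gamma)\in(0,\infty)\times(3,\infty)$ as coordinates in place of $(\xi,t)$, and let $\Theta_2(\alpha,\gamma)$ be the Pr\"ufer angle of $\phi$ at $R$. This slice of $\cZ$ is the zero set of
\[
\big(\Theta_1-(P+1)\pi,\ \Theta_2-(k+1)\pi\big).
\]
Near it, the entries of this map and of $f$ agree up to factors of fixed sign. For large $k$ and $\alpha\in[\alpha_-,\alpha_+]$, the second entry is negative at $\gamma=3$ and positive for all large $\gamma$. These signs on the four sides of a rectangle show that $f(\cdot,0,\cdot)$ has degree $\pm1$ around the slice.

Suppose now that $\cZ$ misses $\{t=2\}$. By Step 3 it has a bounded isolating neighbourhood in $\{\epsilon\ge0,\ 0<t<2\}$. Regard $\epsilon$ as a homotopy parameter. The degree in $(\xi,t)$ is $\pm1$ at $\epsilon=0$ and is $0$ for large $\epsilon$, which is impossible. This proves (i). \qed

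\subsection{Different Nodal Numbers}
Suppose that $\cS(P_1,P_2)$ is unbounded for a sequence of couplings $\beta_m\le\beta_*$ tending to $\beta_*$. We show that $P_1=P_2$. By Lemma \ref{l:energy} we can choose solutions with $E(R)\to\infty$. We suppress the index $m$, and continue the solutions beyond $[r_0,R]$ as solutions of the ordinary differential system.

Let $\rho\in[r_0,R]$ be any zero of $y_1$, and put $A=|y(\rho)|+|y'(\rho)|^{1/2}$. Since $E(R)\le E(\rho)\le CA^4$, we have $A\to\infty$. Also, $A\rho$ stays away from $0$. Otherwise $\Omega$ is a ball, and \eqref{loc} gives $\rho^{4-n}\int_{B_\rho}|\nabla y_1|^2\to0$ along a subsequence. This is incompatible with
\[
0<\int_{B_\rho}|\nabla y_1|^2\le\int_{B_\rho}y_1^4\le C\rho^{4-n}\Big(\int_{B_\rho}|\nabla y_1|^2\Big)^2 .
\]

Rescale by $A$, about the origin if $A\rho\to r_*<\infty$ and about $\rho$ if $A\rho\to\infty$. The limit system is that of Lemma \ref{l:liou}. Its solutions are global on $(0,\infty)$, or on $\R$ respectively, because $F\ge0$. By continuous dependence, the rescaled solutions converge locally to a nonzero solution $Y$. On at least one half-line starting at the base point, $Y_1$ and $Y_2$ change sign finitely often. If $A\rho\to r_*$, then \eqref{loc} gives $\Pi(r_*)\ge0$ for $Y$.

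Lemma \ref{l:liou} yields $Y_1\equiv\pm Y_2$. So both components are harmonic and have a single, simple zero, located at the base point. Consequently $y_2$ has a zero $\rho'=\rho+o(1/A)$, and neither component has another zero within distance $c/A$ of $\rho$. Since $y_2$ vanishes on $\partial\Omega$, it follows that $\rho'\in[r_0,R]$.

The assignment $\rho\mapsto\rho'$ is injective for large $m$. Indeed, two zeros with the same image would be at distance $o(1/A)$, where $A$ is the smaller of their two scales. Therefore $P_1\le P_2$. Exchanging the components gives equality, which proves (ii). \qed

\subsection{Finiteness}
Under the hypotheses of (iii), $\cS(P_1,P_2)$ is compact for every outer radius $R$. For an initial datum $a\in(0,\infty)^2$, let $R_j(a)$ be the $(P_j+1)$-st zero of $u_j$ beyond $r_0$. The set $\mathcal O$ where both are defined is open, and $R_1,R_2$ are real analytic on it. Up to signs, $\cS(P_1,P_2)$ is the set $\{R_1=R_2=R\}$.

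Suppose that $R_1\equiv R_2$ on a component of $\mathcal O$. The level sets of $R_1$ in this component are compact. So $R_1$ is not constant, and some regular level set contains a circle. Let $j(a)$ be the energy of the solution on the domain with outer radius $R_1(a)$. Differentiating and integrating by parts gives
\[
dj=-c_nR_1^{n-1}|U'(R_1)|^2\,dR_1,\qquad c_n>0,
\]
where the norm is Euclidean. Hence $d|U'(R_1)|^2\wedge dR_1=0$, and $|U'(R_1)|$ is constant on the circle. By uniqueness for the initial value problem, $a\mapsto U'(R_1)$ is injective there. Its values lie in one open quadrant, so it embeds a circle in an arc, which is impossible.

Thus $\{R_1=R_2\}$ is a locally finite union of points and compact analytically parametrized arcs. On each arc, $R_1$ is either constant or takes every value finitely often. For $R$ outside the countable set of these constants, the compact set $\{R_1=R_2=R\}$ is finite. This proves (iii). \qed

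\end{document}
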